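# One jet suffices: a short proof of the Hardy-space threshold for the 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burczak and Hidalgo-Torné showed that very weak solutions of the Navier–Stokes equations on $\mathbb T^2$ with vorticity in $C([0,T];\mathcal H^p)$ are unique for $p\ge1$ and non-unique for $p<1$. We give a short, self-contained proof of both statements. Each convex integration step adds a single jet, which moves at constant speed in an irrational direction and whose amplitude depends only on time. The Hardy-space estimate then reduces to the dilation of a fixed function. No theory of Hardy spaces is assumed beyond their definition.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $Q=[0,T]\times\mathbb T^2$. Consider
$$
\partial_tu-\Delta u+\operatorname{div}(u\otimes u)+\nabla\pi=0,\qquad \operatorname{div}u=0. \tag{1}
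$$
We call a field *solenoidal* if it is divergence-free and has zero spatial mean. A *very weak solution* is a solenoidal $u\in L^2(Q)\cap C([0,T];L^1)$ that solves (1) in distributions.

Fix any Schwartz function $\Psi$ on $\mathbb R^2$ with $\int\Psi=1$, and put $\Psi_\zeta=\zeta^{-2}\Psi(\cdot/\zeta)$. As in [6], the Hardy space $\mathcal H^p$ consists of the periodic distributions $f$ with
$$
\|f\|_{\mathcal H^p}:=\|Mf\|_{L^p(\mathbb T^2)}<\infty,\qquad Mf:=\sup_{\zeta>0}|\Psi_\zeta*f|.
$$
Let $\mathcal X$ be the class of fields $u$ such that
$$
u\in C([0,T];W^{\sigma,1})\quad\text{and}\quad\nabla u\in C([0,T];\mathcal H^p)\qquad\text{for all }\sigma,p\in(0,1).
$$

**Theorem 1.**

**(A)** *Let $p\ge1$. Two very weak solutions with vorticities in $C([0,T];\mathcal H^p)$ that agree at $t=0$ agree on $[0,T]$.*

**(B)** *Every smooth solenoidal initial datum has infinitely many very weak solutions in $\mathcal X$.*

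**(C)** *Let $v_1,v_2$ be smooth solenoidal solutions of (1) on $Q$. There are infinitely many nonzero very weak solutions in $\mathcal X$ that equal $v_1$ on $[0,T/8]$ and $v_2$ on $[7T/8,T]$.*

### 1.2. Previous results

With $p$ and $\sigma$ fixed in advance, Theorem 1 is due to Burczak and Hidalgo-Torné [6, Theorems 1.2 and 1.3]. Earlier, Cheskidov and Luo [8] proved non-uniqueness in $C_tW^{\sigma,1}$ for $\sigma<1$. For the Euler equations, non-uniqueness with vorticity in $L^{1,\infty}$ is due to Bruè and Colombo [1], and in $\mathcal H^p(\mathbb R^2)$, $p<1$, to Buck and Modena [3]. Bruè, Colombo and Kumar [2] reached $L^p$ for some $p>1$ using moving Lamb–Chaplygin dipoles. Nguyen and Wang [13] adapted that scheme to the three-dimensional Navier–Stokes equations.

To my knowledge, [6] contains the only previous proof of (B) and (C). It uses periodic arrays of jets, governed by six parameters linked by power laws, and potentials whose order grows as $p$ decreases. It also needs bilinear antidivergence operators and a decorrelation estimate. Its Hardy-space estimates rest on an atomic decomposition on the torus, a moment-correction argument, and the boundedness of the Leray projector on $\mathcal H^p(\mathbb T^2)$.

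Part (A) is deduced in [6] from uniqueness in $C_tL^2$, quoted from [7]. Lemarié-Rieusset [11] lists that two-dimensional endpoint as not known, and proves uniqueness in the smaller class $C_tL^{2,1}$. We use neither statement.

### 1.3. What is new

The contribution is the proof, which needs none of the machinery just listed. The construction rests on three choices.

1. **The amplitude depends only on time.** We evaluate the stress coefficient at the centre of a single jet. No commutators with the amplitude arise, and at each time the jet is a combination of two fixed profiles, translated and dilated. One scaling computation (Lemma 3) gives both the $\mathcal H^p$ and the $W^{\sigma,1}$ estimates.
2. **The direction is irrational and the speed is constant.** The stress is then recovered by equidistribution. One smooth corrector handles the averaging in space and time together.
3. **The size $r$ of the jet is chosen last.** There is only one other parameter, $n$, and every stress error is $O(1/n)+o(1)$ as $r\to0$. No exponents have to be balanced against $p$ or $\sigma$.

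We prove (A) directly, by estimating Fourier coefficients. As a small by-product of the construction, one solution serves for all $p,\sigma<1$.

Several ideas are borrowed. The framework is that of De Lellis and Székelyhidi [9], and adding one rank-one term at a time goes back to Nash [12]. Jets and their quadratic corrector come from [4, 5], and concentration in time from [7, 8]. Cancelling the stress by the time average of one moving block is the idea of [2], where the block is a dipole of variable size and speed on a long closed orbit. The norm in our uniqueness proof is of the type used in [10].

We use only textbook facts without proof: elementary Fourier analysis, Rellich's theorem, the heat kernel bound $\|\nabla e^{\tau\Delta}f\|_{L^1}\le C\tau^{-1/2}\|f\|_{L^1}$, and
$$
\|f\|_{L^1}\le\|f\|_{W^{\sigma,1}}\le C_\sigma\|f\|_{L^1}^{1-\sigma}\|f\|_{W^{1,1}}^{\sigma}. \tag{2}
$$
To pass from (C) to (B) we also use, as [6] does, that a smooth solenoidal datum on $\mathbb T^2$ has a global smooth solution [15].

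## 2. Notation and a dilation lemma

We write $\|\cdot\|_q$ for the norm of $L^q(Q)$ and $\|\cdot\|_{L^q}$ for spatial norms. Fourier coefficients are $\hat f(k)=\int f e^{-2\pi\mathrm ik\cdot x}dx$. Let $\mathbb P$ be the $L^2$-orthogonal projection onto solenoidal fields. Its symbol is $P(k)=\mathrm{Id}-k\otimes k/|k|^2$ for $k\ne0$, and $P(0)=0$. For solenoidal $u$, equation (1) is equivalent to
$$
N(u):=\partial_tu-\Delta u+\mathbb P\operatorname{div}(u\otimes u)=0.
$$
The only way we shall invert a divergence is through the identity
$$
\mathbb P\Delta h=\mathbb P\operatorname{div}Dh,\qquad Dh:=\nabla h+(\nabla h)^T, \tag{3}
$$
which holds for every smooth vector field $h$.

Three properties of $\mathcal H^p$ are immediate from the definition:

- $\|f\|_{\mathcal H^p}$ is nondecreasing in $p$.
- $\|f\|_{\mathcal H^p}\le C\|f\|_{L^\infty}$.
- If $f=\sum f_j$ in distributions, then $Mf\le\sum Mf_j$. Hence $\|f\|_{\mathcal H^p}^p\le\sum\|f_j\|_{\mathcal H^p}^p$ for $p\le1$.

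For $s\in(2/3,1)$ we measure perturbations by the subadditive quantity
$$
[w]_s:=\sup_{0\le t\le T}\Big(\|w(t)\|_{W^{s,1}}+\|\nabla w(t)\|_{\mathcal H^s}^s\Big).
$$
Fix an open interval $I\subset(0,T)$. Let $\mathcal C_I$ denote the smooth real scalar, vector or matrix fields with compact support in $I\times\mathbb T^2$. Parts (B) and (C) will follow from an approximation theorem.

**Theorem 2.** *Let $\bar u$ be smooth and solenoidal on $Q$, with $N(\bar u)\in\mathcal C_I$. For every $\varepsilon>0$ and $s_0\in(2/3,1)$ there is a very weak solution $u\in\mathcal X$ such that $u=\bar u$ for $t\notin I$ and $[u-\bar u]_{s_0}\le\varepsilon$.*

The next lemma is the only Hardy-space estimate needed for Theorem 2.

**Lemma 3.** *Let $W\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ and $W_r(x)=\sum_{l\in\mathbb Z^2}r^{-1}W\big((x+l)/r\big)$. For every $s\in(2/3,1)$,*
$$
\|\mathbb PW_r\|_{W^{s,1}}+\|\nabla\mathbb PW_r\|_{\mathcal H^s}\to0\qquad\text{as }r\to0.
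$$

*Proof.* Let $U=W-\nabla\operatorname{div}\big(\tfrac1{2\pi}\log|\cdot|*W\big)$ be the Leray projection of $W$ on the plane, and let $G=\nabla U$. Both are smooth, with $U=O(|x|^{-2})$ and $G=O(|x|^{-3})$ at infinity. In particular $G\in L^1(\mathbb R^2)$ and $\int G=0$. Since $P$ is homogeneous of degree zero, both sides of
$$
\nabla\mathbb PW_r(x)=\sum_{l\in\mathbb Z^2}r^{-2}G\big((x+l)/r\big) \tag{4}
$$
have Fourier coefficients $\hat G(rk)$, so (4) holds.

By (4), the mean-zero fields $\mathbb PW_r$ are bounded in $W^{1,1}$. Their Fourier coefficients $rP(k)\hat W(rk)$ tend to zero. Thus $\mathbb PW_r\to0$ in $L^1$ by Rellich's theorem, and in $W^{s,1}$ by (2).

Next put $G^*=\sup_{\zeta>0}|\Psi_\zeta*G|$, a bounded function on $\mathbb R^2$. Uniformly in $\zeta$ we have $|\Psi_\zeta(x)|\le C|x|^{-2}$ and $|\nabla\Psi_\zeta(x)|\le C|x|^{-3}$. As $\int G=0$, for $|x|\ge2$ we get
$$
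\begin{aligned}
|\Psi_\zeta*G(x)|&\le\int|\Psi_\zeta(x-y)-\Psi_\zeta(x)|\,|G(y)|\,dy\\
&\le \frac C{|x|^3}\int_{|y|<|x|/2}|y||G|\,dy+C\sup_{|y|\ge|x|/2}|G|+\frac C{|x|^2}\int_{|y|\ge|x|/2}|G|\,dy\\
&\le C|x|^{-3}\log|x|.
\end{aligned}
$$
Hence $G^*\in L^s(\mathbb R^2)$, because $3s>2$. By (4),
$$
\|\nabla\mathbb PW_r\|_{\mathcal H^s}^s\le\sum_l\int_{[0,1]^2}r^{-2s}G^*\big((x+l)/r\big)^s\,dx=r^{2-2s}\int_{\mathbb R^2}(G^*)^s\to0.\qquad\square
$$

## 3. Adding one rank-one stress

Call a unit vector $\xi$ *irrational* if $k\cdot\xi\ne0$ for all $k\in\mathbb Z^2\setminus\{0\}$.

**Proposition 4.** *Let $u$ be smooth and solenoidal on $Q$, let $a\in\mathcal C_I$ be scalar, and let $\xi$ be an irrational unit vector. Let $\eta>0$, and let $S\subset(2/3,1)$ be finite. There are a solenoidal $w\in\mathcal C_I$ and a symmetric matrix field $E\in\mathcal C_I$ such that*
$$
N(u+w)=N(u)+\mathbb P\operatorname{div}(a^2\,\xi\otimes\xi+E) \tag{5}
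$$
*and*
$$
\|E\|_1\le\eta,\qquad\|w\|_2\le\|a\|_2+\eta,\qquad[w]_s\le\eta\quad(s\in S).
$$

*Proof.* We use a large integer $n$ and a small $r>0$. The jet will have width $r$, length $n^2r$ and speed
$$
c=n^2/r.
$$
Constants $C$ do not depend on $n$ or $r$. The symbol $o(1)$ refers to the limit $r\to0$ with $n$ fixed, and $r$ is always taken sufficiently small in terms of $n$. We call a quantity *small* if its absolute value is at most $C/n+o(1)$.

**Step 1. Pulses and equidistribution.** Fix $g_0\in C_c^\infty(0,1)$ with $\int g_0^2=1$. Let $g$ be the $1/n$-periodic function equal to $n^2g_0(n^5t)$ on $[0,1/n]$. Then $g^2$ has mean one, and
$$
|g|\le Cn^2,\qquad\int_0^T|g|\le Cn^{-2},\qquad\Big|\int_0^t(g^2-1)\Big|\le\frac1n. \tag{6}
$$
Let $\alpha\in C^\infty(Q)$ be independent of $r$, and put $\bar\alpha(t)=\int_{\mathbb T^2}\alpha(t,x)\,dx$. We claim that
$$
\sup_{t\le T}\Big|\int_0^t\big(g(\tau)^2\alpha(\tau,c\tau\xi)-\bar\alpha(\tau)\big)\,d\tau\Big|\le\frac{1+T}{n}\|\bar\alpha\|_{C^1[0,T]}+o(1). \tag{7}
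$$
To see this, expand $\alpha$ in a Fourier series in $x$. A mode $k\ne0$ contributes
$$
\int_0^tg(\tau)^2\hat\alpha(\tau,k)\,e^{2\pi\mathrm ic\tau k\cdot\xi}\,d\tau.
$$
Since $k\cdot\xi\ne0$ and $c\to\infty$, integration by parts shows that this is $o(1)$, uniformly in $t$. The sum over $k\neq0$ is also $o(1)$, because $\sum_k\sup_\tau|\hat\alpha(\tau,k)|<\infty$. What remains is $\int_0^t(g^2-1)\bar\alpha$. Integrating it by parts and using (6) gives (7).

**Step 2. The jet.** Write $\xi^\perp=(-\xi_2,\xi_1)$, $\partial_\xi=\xi\cdot\nabla$ and $\partial_\perp=\xi^\perp\cdot\nabla$, so that $\nabla^\perp=-\xi\,\partial_\perp+\xi^\perp\partial_\xi$. Fix $\phi\in C_c^\infty(\mathbb R^2)$ with $\|\partial_2^3\phi\|_{L^2}=1$, and set
$$
\Phi(y)=\frac1n\,\phi\Big(\frac{y\cdot\xi}{n^2},\,y\cdot\xi^\perp\Big),\qquad
\psi(t,x)=\sum_{l\in\mathbb Z^2}r^2\,\Phi\Big(\frac{x+l-ct\xi}{r}\Big).
$$
For $r$ sufficiently small the summands have disjoint supports. We have $\partial_t\psi=-c\,\partial_\xi\psi$. The support of $\psi(t)$ has area at most $C(nr)^2$, so
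$$
\|\nabla^j\partial_\xi^i\psi(t)\|_{L^q}\le C\,n^{-2i}\,r^{3-i-j}\,(nr)^{2/q-1}\qquad(i+j\le4,\ \ 1\le q\le\infty). \tag{8}
$$
Define
$$
V=\Delta\nabla^\perp\psi,\qquad\theta=-\partial_\perp^3\psi,\qquad b(t)=g(t)\,a(t,ct\xi).
$$
The field $V$ is solenoidal, and every term of $V-\theta\xi$ contains a derivative $\partial_\xi$. The normalisation of $\phi$, together with (6) and (8), gives
$$
\|\theta(t)\|_{L^2}=1,\qquad\|(V-\theta\xi)(t)\|_{L^2}\le\frac C{n^2},\qquad\frac{|b\theta|}c\le\frac Cn,\qquad\int_0^T|b|\le\frac C{n^2}. \tag{9}
$$
The jet $m$ and its leading part $m_0$ are
$$
m=bV+c^{-1}b^2\theta^2\xi,\qquad m_0=b\,\theta\,\xi.
$$
Because $b$ depends only on $t$ and $\partial_t(\theta^2)=-c\,\partial_\xi(\theta^2)$, we have the exact identity
$$
\partial_tm+\operatorname{div}(m_0\otimes m_0)=\Delta\nabla^\perp\partial_t(b\psi)+c^{-1}(b^2)'\,\theta^2\xi. \tag{10}
$$

**Step 3. The corrector.** We compare the last term of (10) with the force we want to produce. Set
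$$
f=\operatorname{div}(a^2\xi\otimes\xi)=\partial_\xi(a^2)\,\xi,\qquad F=c^{-1}(b^2)'\,\theta^2\xi-f.
$$
By the chain rule,
$$
c^{-1}(b^2)'(t)\,\xi=g(t)^2f(t,ct\xi)+o(1)\qquad\text{uniformly in }t.
$$
Moreover, $\theta(t,x)^2dx$ is a probability measure supported within distance $Cn^2r$ of $ct\xi$. It follows that $\|F\|_1\le C$ and that, for each $k$,
$$
\hat F(t,k)=g(t)^2f(t,ct\xi)\,e^{-2\pi\mathrm ik\cdot ct\xi}-\hat f(t,k)+o(1)\qquad\text{uniformly in }t.
$$
Applying (7) with $\alpha=fe^{-2\pi\mathrm ik\cdot x}$ gives
$$
A_k:=\sup_{t\le T}\Big|\int_0^t\hat F(\tau,k)\,d\tau\Big|\le\frac{1+T}n\|\hat f(\cdot,k)\|_{C^1[0,T]}+o(1). \tag{11}
$$
Put $\delta=n^{-2}$ and $Z(t)=\int_0^t\mathbb Pe^{\delta\Delta}F(\tau)\,d\tau$. Then
$$
\sup_t\|Z(t)\|_{C^1}\le C\sum_{k\ne0}|k|\,e^{-4\pi^2\delta|k|^2}A_k\le\frac Cn+o(1). \tag{12}
$$
For the last inequality, note that $A_k\le\|F\|_1\le C$. For fixed $n$ we may therefore take $\limsup_{r\to0}$ term by term. We then use (11) and $\sum_k|k|\,\|\hat f(\cdot,k)\|_{C^1[0,T]}<\infty$.

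Fix $\chi\in C_c^\infty(I)$ equal to $1$ on the time support of $a$, so that $\chi F=F$. Define
$$
z=-\chi Z,\qquad h(t)=-\int_0^\delta e^{\tau\Delta}F(t)\,d\tau-\chi'(t)\,\Delta^{-1}Z(t).
$$
Both belong to $\mathcal C_I$, the field $z$ is solenoidal, and
$$
\partial_tz+\mathbb PF=\mathbb P(1-e^{\delta\Delta})F-\chi'Z=\mathbb P\Delta h. \tag{13}
$$
The heat kernel bound gives $\|\nabla h\|_1\le C\delta^{1/2}\|F\|_1+C\|Z\|_2$. Together with (12), this shows that
$$
\sup_t\|z(t)\|_{C^1}\ \text{ and }\ \|\nabla h\|_1\ \text{ are small.} \tag{14}
$$

**Step 4. The new error.** Let $w=\mathbb Pm+z$, a solenoidal field in $\mathcal C_I$. By (10) and (13),
$$
\partial_tw-\Delta w=\mathbb Pf-\mathbb P\operatorname{div}(m_0\otimes m_0)+\mathbb P\Delta\big(\nabla^\perp\partial_t(b\psi)+h-m-z\big).
$$
By (3), identity (5) holds with the symmetric field
$$
E=(w\otimes w-m_0\otimes m_0)+(u\otimes w+w\otimes u)+D\big(\nabla^\perp\partial_t(b\psi)+h-m-z\big)\in\mathcal C_I.
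$$
We check that each part is small in $L^1(Q)$.

*The quadratic term.* We have $\|m_0\|_2^2=\int_0^Tb^2$, so $\|m_0\|_2^2-\|a\|_2^2$ is small by (7) with $\alpha=a^2$. Also,
$$
w-m_0=b(V-\theta\xi)+\mathbb P(c^{-1}b\theta\,m_0)+z,
$$
so $\|w-m_0\|_2$ is small by (9) and (14). By Cauchy–Schwarz, $\|w\otimes w-m_0\otimes m_0\|_1$ is small.

*The terms containing $u$.* They are bounded by $C\|w\|_1\le C\|m_0\|_1+C\|w-m_0\|_2$, and $\|m_0\|_1\le Cn^{-2}\cdot nr=o(1)$.

*The time derivative.* We have $\partial_t(b\psi)=b'\psi-cb\,\partial_\xi\psi$ and $|b'|\le C_n/r$, with $C_n$ independent of $r$. By (8) and (9),
$$
\|\nabla^2\partial_t(b\psi)\|_1\le C\,\frac{C_n}r\cdot nr^2+C\,\frac{n^2}r\cdot\frac1{n^2}\cdot\frac rn= o(1)+\frac Cn.
$$

*The viscous term.* Since $c^{-1}|b\theta|\le C$, we have $|\nabla m|\le C|b|\,|\nabla^4\psi|$. By (8) and (9), $\|\nabla m\|_1\le Cn^{-2}\cdot n=C/n$.

The terms $Dh$ and $Dz$ are covered by (14). Thus $\|E\|_1$ is small.

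**Step 5. The size of $w$.** In the notation of Lemma 3,
$$
m(t,x)=b(t)\,W_r(x-ct\xi)+b(t)^2\,\widetilde W_r(x-ct\xi),
$$
where $W=\Delta\nabla^\perp\Phi$ and $\widetilde W=n^{-2}(\partial_\perp^3\Phi)^2\xi$ do not depend on $r$. The norms in Lemma 3 are translation invariant, and $|b|\le Cn^2$. Hence $[\mathbb Pm]_s=o(1)$ for each $s\in S$. By (14), $[z]_s\le C_sn^{-s}+o(1)$.

Altogether,
$$
\|E\|_1\le\frac Cn+o(1),\qquad\|w\|_2\le\|a\|_2+\frac C{\sqrt n}+o(1),\qquad[w]_s\le\frac{C_s}{n^s}+o(1).
$$
Choose $n$ large, and then $r$ sufficiently small. $\square$

## 4. Non-uniqueness

**Proof of Theorem 2.** Take three unit vectors $\xi^1,\xi^2,\xi^3$ with polar angles $\vartheta$, $\vartheta+\pi/3$, $\vartheta+2\pi/3$. All three are irrational unless $\vartheta$ lies in a countable set, which we avoid. The matrices $\xi^i\otimes\xi^i$ form a basis of the symmetric $2\times2$ matrices, and their sum is $\frac32\mathrm{Id}$.

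Choose $s_0<s_1<\dots$ tending to $1$, and let $\varepsilon_j=2^{-j-3}\varepsilon$. We construct smooth solenoidal fields $u_j$ and symmetric fields $R_j\in\mathcal C_I$ with
$$
N(u_j)+\mathbb P\operatorname{div}R_j=0. \tag{15}
$$
Since $N(\bar u)$ is solenoidal, (3) allows us to start with $u_0=\bar u$ and $R_0=-D\Delta^{-1}N(\bar u)$.

Given $(u_j,R_j)$, write $R_j=\sum_i\gamma_i\,\xi^i\otimes\xi^i$. The vector $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ is smooth, and $|\gamma|\le C|R_j|$. Take $\chi\in C_c^\infty(I;[0,1])$ equal to $1$ on the time support of $R_j$, and set
$$
\rho=(|\gamma|^2+\varepsilon_j^2)^{1/2},\qquad a_i=\chi\,(\gamma_i+\rho)^{1/2}\in\mathcal C_I.
$$
Then, with $C$ independent of $j$,
$$
\sum_ia_i^2\,\xi^i\otimes\xi^i=R_j+\tfrac32\chi^2\rho\,\mathrm{Id},\qquad\|a_i\|_2^2\le C(\|R_j\|_1+\varepsilon_j).
$$
Apply Proposition 4 three times in succession, starting from $u_j$, with $(a,\xi)=(a_i,\xi^i)$, $\eta=\varepsilon_j$ and $S=\{s_0,\dots,s_j\}$. Call the resulting field $u_{j+1}$ and the errors $E_1,E_2,E_3$. The operator $\mathbb P\operatorname{div}$ annihilates $\chi^2\rho\,\mathrm{Id}$. So (15) holds at stage $j+1$ with $R_{j+1}=-(E_1+E_2+E_3)$. Moreover $u_{j+1}-u_j\in\mathcal C_I$, and
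$$
\|R_{j+1}\|_1\le3\varepsilon_j,\qquad[u_{j+1}-u_j]_{s_i}\le3\varepsilon_j\quad(i\le j),
$$
$$
\|u_{j+1}-u_j\|_2\le C(\|R_j\|_1+\varepsilon_j)^{1/2}+3\varepsilon_j.
$$

These bounds are summable. Hence $u_j$ converges to a solenoidal field $u$ in $L^2(Q)$ and in every $C([0,T];W^{s_i,1})$, while $R_j\to0$ in $L^1(Q)$. Passing to the limit in (15) shows that $u$ is a very weak solution. It equals $\bar u$ for $t\notin I$. By subadditivity,
$$
[u-u_j]_{s_i}\le\sum_{j'\ge j}3\varepsilon_{j'}\le2^{-j}\varepsilon\qquad(i\le j).
$$
Taking $i=j=0$ gives $[u-\bar u]_{s_0}\le\varepsilon$. The same bound shows that $\nabla u$ is a uniform limit in $\mathcal H^{s_i}$ of the continuous paths $\nabla u_j$. So $\nabla u\in C([0,T];\mathcal H^{s_i})$ for every $i$. Since $s_i\to1$, we have $u\in\mathcal X$. $\square$

**Proof of Theorem 1(B) and (C).** Let $I=(T/8,7T/8)$. Take a smooth function $\beta(t)$ equal to $1$ for $t\le T/4$ and to $0$ for $t\ge3T/4$. Take a solenoidal $e\in\mathcal C_I$ with $\sup_t\|e(t)\|_{L^1}=1$. For $\ell\in\mathbb N$, the field
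$$
\bar u^{\ell}=\beta v_1+(1-\beta)v_2+\ell e
$$
satisfies $N(\bar u^\ell)\in\mathcal C_I$. Theorem 2 gives a very weak solution $u^\ell\in\mathcal X$ that agrees with $\bar u^\ell$ outside $I$ and satisfies $\sup_t\|u^\ell-\bar u^\ell\|_{L^1}\le1/3$. These solutions are pairwise distinct, so at most one of them is zero. This proves (C).

For (B), apply (C) with $v_1$ the smooth solution issuing from the given datum and $v_2=0$. $\square$

## 5. Uniqueness

We need Hardy's classical inequality for Fourier coefficients; see [14] for more general results. Here is a direct proof from the definition of $\mathcal H^1$.

**Lemma 5.** *If $f\in\mathcal H^1$ has zero mean, then $f\in L^1$ with $\|f\|_{L^1}\le\|f\|_{\mathcal H^1}$, and*
$$
H:=\sum_{k\ne0}\frac{|\hat f(k)|}{|k|^2}\le C\|f\|_{\mathcal H^1}.
$$

*Proof.* The functions $f_\zeta=\Psi_\zeta*f$ are dominated by $Mf\in L^1$ and converge to $f$ in distributions as $\zeta\to0$. So $f$ is a function with $|f|\le Mf$.

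Convolution with a Fejér kernel does not increase the $\mathcal H^1$ norm. By Fatou's lemma we may therefore assume that $f$ is a trigonometric polynomial, so that $H<\infty$.

We have $\hat f_\zeta(k)=\hat\Psi(\zeta k)\hat f(k)$. Since $\hat\Psi$ is a Schwartz function with $\hat\Psi(0)=1$,
$$
\int_0^\infty|\hat\Psi(\zeta k)|^j\,\zeta\,d\zeta\asymp|k|^{-2}\quad(j=1,2),\qquad\sum_{k\ne0}|\hat\Psi(\zeta k)|^2\le C\zeta^{-2}.
$$
The case $j=1$ gives
$$
\int_0^\infty\|f_\zeta\|_{L^\infty}\,\zeta\,d\zeta\le CH. \tag{16}
$$
The case $j=2$, with Cauchy–Schwarz and Plancherel, gives
$$
H\le C\int_0^\infty\sum_{k\ne0}|\hat\Psi(\zeta k)|\,|\hat f_\zeta(k)|\,\zeta\,d\zeta\le C\int_0^\infty\|f_\zeta\|_{L^2}\,d\zeta. \tag{17}
$$

Let $\mu(\lambda)=|\{Mf>\lambda\}|$ and $J_\lambda=\{\zeta>0:\|f_\zeta\|_{L^\infty}>\lambda\}$. Since $|f_\zeta|\le\min(Mf,\|f_\zeta\|_{L^\infty})$, the layer-cake formula and Minkowski's inequality give
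$$
\|f_\zeta\|_{L^2}\le\int_0^{\|f_\zeta\|_{L^\infty}}\mu(\lambda)^{1/2}\,d\lambda.
$$
Every measurable $J\subset(0,\infty)$ satisfies $|J|^2\le2\int_J\zeta\,d\zeta$. Thus (16) implies $\int_0^\infty|J_\lambda|^2d\lambda\le CH$. By (17), Fubini and Cauchy–Schwarz,
$$
H\le C\int_0^\infty\mu(\lambda)^{1/2}|J_\lambda|\,d\lambda\le C\|Mf\|_{L^1}^{1/2}H^{1/2}.
$$
As $H<\infty$, the lemma follows. $\square$

**Proof of Theorem 1(A).** It suffices to treat $p=1$. For $\omega\in\mathcal H^1$ with zero mean and $k\ne0$, define the seminorm
$$
\Lambda_k(\omega)=\sum_{l\ne0,k}\frac{|\hat\omega(l)|}{|l|\,|k-l|}.
$$
The terms with $|k-l|\ge|l|/2$ sum to at most $2\sum_{l\neq0}|\hat\omega(l)|/|l|^2$. The other terms have $|l|>2|k|/3$ and $|k-l|<|k|$. Since $\sum_{0<|l'|<|k|}|l'|^{-1}\le C|k|$, Lemma 5 gives
$$
\Lambda_k(\omega)\le2\sum_{l\ne0}\frac{|\hat\omega(l)|}{|l|^2}+C\sup_l|\hat\omega(l)|\le C\|\omega\|_{\mathcal H^1}. \tag{18}
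$$
The first inequality also holds with $l$ restricted to $|l|>L$ on both sides. By Lemma 5 and the Riemann–Lebesgue lemma, this tail of $\Lambda_k(\omega)$ tends to zero as $L\to\infty$, uniformly in $k$. Each of the finitely many remaining terms tends to zero as $|k|\to\infty$. Hence $\Lambda_k(\omega)\to0$ as $|k|\to\infty$. By (18), the convergence is uniform for $\omega$ in compact subsets of $\mathcal H^1$.

Now let $u_1,u_2$ be the two solutions, with vorticities $\omega_1,\omega_2\in C([0,T];\mathcal H^1)$. These paths have compact range, so the numbers
$$
\kappa_k:=\sup_{t\le T}\big(\Lambda_k(\omega_1(t))+\Lambda_k(\omega_2(t))\big)
$$
are bounded and tend to zero as $|k|\to\infty$.

Put $v=u_1-u_2$. Since $u_i$ is solenoidal, $2\pi|k|\,|\hat u_i(t,k)|=|\hat\omega_i(t,k)|$. By Lemma 5, $u_i(t)\in L^2$ for every $t$, and
$$
d(\tau):=\sup_{t\le\tau}\ \sup_{k\ne0}\ |k|\,|\hat v(t,k)|<\infty.
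$$
Let $B=u_1\otimes u_1-u_2\otimes u_2=v\otimes u_1+u_2\otimes v$. The convolution formula gives $|\hat B(t,k)|\le\kappa_k\,d(\tau)$ for $t\le\tau$. Each $\hat v(\cdot,k)$ is continuous, vanishes at $t=0$, and solves
$$
\partial_t\hat v+4\pi^2|k|^2\hat v=-2\pi\mathrm i\,P(k)\hat Bk
$$
in distributions. Integrating this linear equation gives, for $t\le\tau$,
$$
|k|\,|\hat v(t,k)|\le2\pi|k|^2\kappa_k\,d(\tau)\int_0^te^{-4\pi^2|k|^2t'}dt'\le2\pi\,\kappa_k\min(1,|k|^2\tau)\,d(\tau).
$$
Because $\kappa_k$ is bounded and tends to zero, we can choose $\tau\in(0,T]$ with $2\pi\kappa_k\min(1,|k|^2\tau)\le\frac12$ for all $k$. Then $d(\tau)\le\frac12d(\tau)$, so $v=0$ on $[0,\tau]$. The numbers $\kappa_k$ control the whole interval $[0,T]$, so the same $\tau$ works from any starting time. Finitely many repetitions give $v\equiv0$. $\square$
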